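\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Least-Action Proof of the Hunger-Game Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hunger game of a finite irreducible Markov chain repeatedly fires a hungriest state, with ties broken by a fixed order. Suppose that the stationary distribution is rational, with least common denominator $T$. Li and Propp conjectured, and Huang and Tian recently proved, that all cycles have length $T$ and that the recurrent vectors of total hunger zero tile their hyperplane under a lattice of translations. We give one short proof of both statements. We define a lexicographic potential on firing vectors and show that an orbit which starts coordinatewise below a minimizer must pass through it. Eventual periodicity, the value of the period, and the tiling all follow from this fact. The same argument applies to monotone-score hunger games and to fixed-priority chip-firing, where it also shows that a linear equivalence class contains at most one active cycle.
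\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The stationary distribution of a finite Markov chain records how often a random trajectory visits each state. The same frequencies can be produced without randomness, for example by Engel's abacus \cite{Engel} or by rotor walks \cite{HolroydPropp}. Such processes are close relatives of chip-firing \cite{BLS,BL} and of abelian networks \cite{BondLevine}. When they run on a finite set of configurations they eventually cycle, and one would like to know the lengths and the locations of the cycles.

The \emph{hunger game} of Li and Propp \cite{LiPropp} is a greedy process of this kind. Let $P$ be an irreducible stochastic matrix on $V=\{1,\ldots,n\}$, and let $H=P-I$ have rows $H_1,\ldots,H_n$. We number the states so that the tie-breaking order is the usual one. For a \emph{hunger vector} $h\in\R^n$, let $\iota(h)$ be the smallest index at which $h$ attains its maximum. One step of the game \emph{fires} this state and replaces $h$ by
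\[
 F(h)=h+H_{\iota(h)}.
\]
We call $h$ \emph{recurrent} if $F^N(h)=h$ for some $N\ge1$. The \emph{firing vector} of a sequence of steps lists how many times each state is fired. Since $F$ preserves coordinate sums, it acts on $Z=\{h\in\R^n:\sum_ih_i=0\}$. Let $B$ be the set of recurrent vectors in $Z$, and let $L=(Z\cap\Z^n)H$ be the lattice generated by the differences $H_i-H_j$.

Let $P$ be rational, let $\pi$ be its stationary distribution, and let $T$ be the least positive integer for which $p=T\pi$ is integral. Li and Propp showed that all orbits are eventually periodic, that the zero vector has least period $T$, and that $B$ meets every coset of $L$ in $Z$. They conjectured that all recurrent vectors have least period $T$ and that $B$ meets each coset only once \cite[Conjectures~7.4 and~7.5]{LiPropp}. A related tiling theorem for greedy error diffusion on acute simplices, under an ergodicity hypothesis, is due to Adler et al.\ \cite{AdlerEtAl}.

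Huang and Tian proved both conjectures \cite[Theorems~2.2 and~3.8]{HT}. For the period, they suppose that some cycle is too long and construct a quota-return map on the points of that cycle where the maximum hunger is smallest. They then choose a cycle of the new map, show that the fired state is constant along it, and sum its displacements to obtain an impossible vector in the kernel of $H$. For the tiling, they determine which cosets an orbit visits and repeat the argument with a second return map, which alternates between two orbits. The existence half of their tiling theorem uses the eventual periodicity established in \cite{LiPropp}.

We replace these constructions by the choice of a single point. We lift the game to the lattice $\Z^n$ of firing vectors and define there a potential $K$ that is invariant under translation by $p$. If $z$ minimizes $K$, then every lifted orbit that starts coordinatewise below $z$ passes through $z$ (Lemma~\ref{lem:funnel}). Since $z+p$ is also a minimizer, the orbit of $z$ passes through $z+p$, and this gives the period (Theorem~\ref{thm:period}). Since any two starting points lie below a common minimizer, their orbits merge, and this gives the tiling (Theorem~\ref{thm:tiling}). The only outside result used is the Perron--Frobenius theorem. We also need only $\pi$, and not $P$, to be rational, an extension indicated for the period theorem in \cite[Remark~6.4]{HT}.

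Two ingredients come from earlier work. The idea of examining a point where the maximum hunger is smallest, and of comparing the hunger of a state that has used up its quota, is that of Huang and Tian \cite[Lemma~2.4]{HT}. The induction in Lemma~\ref{lem:funnel} is the usual proof of the least action principle for sandpiles; see \cite[Lemma~2.3]{FLP} and \cite[Lemma~4.3]{BondLevine}. What we add is a potential that makes the comparison \emph{strict}. We obtain it by appending to the hunger of a state its index and its deficit, the quantity studied in the chairman assignment problem \cite{Tijdeman}. With a strict comparison, the orbit reaches the minimizer itself, so there is no return map to iterate.

Section~\ref{sec:period} introduces the potential and proves the period theorem, and Section~\ref{sec:tiling} deduces the tiling. These two sections contain the whole proof of the conjectures. In Sections~\ref{sec:scores} and~\ref{sec:priority}, we recover the period theorems of \cite{HT} for monotone scores and for fixed-priority chip-firing, and add a uniqueness statement to each.

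\section{The Lifted Game and the Least Period}
\label{sec:period}

All vectors are rows, $e_i$ is the $i$th unit vector, and inequalities between vectors are coordinatewise. We write $|z|=\sum_i z_i$ for the coordinate sum, which may be negative.

From now on, $P$ is irreducible and $\pi$ is rational, as it is whenever $P$ is rational. By the Perron--Frobenius theorem, $\pi$ is strictly positive and spans the left kernel of $H$. As $\pi\notin Z$, the map $y\mapsto yH$ is injective on $Z$. The integer vector $p=T\pi$ is strictly positive and satisfies $pH=0$ and $|p|=T$.

\begin{theorem}[{\cite[Conjecture~7.4]{LiPropp}, \cite[Theorem~2.2]{HT}}]
\label{thm:period}
Every orbit of $F$ is eventually periodic. Every cycle has least period $T$, and its firing vector over one period is $p$.
\end{theorem}

\subsection{The lexicographic potential}

Fix $h\in\R^n$. For $z\in\Z^n$, put
\[
 x(z)=h+zH,\qquad G(z)=z+e_{\iota(x(z))},\qquad d(z)=|z|\pi-z.
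\]
The map $G$ is a lift of $F$: we have $x(G^t(z))=F^t(x(z))$, and $G^t(z)-z$ is the firing vector of the first $t$ steps from $x(z)$. The \emph{deficit} $d(z)$ lies in $Z$, and $\pi H=0$ gives
\begin{equation}
 x(z)=h-d(z)H.
 \label{eq:deficit}
\end{equation}

\begin{definition}
\label{def:potential}
Order triples lexicographically. The \emph{key} of state $i$ at $z$ and the \emph{potential} of $z$ are
\[
 k_i(z)=\bigl(x_i(z),\,-i,\,d_i(z)\bigr)
 \qquad\text{and}\qquad
 K(z)=\max_{i\in V}k_i(z).
\]
\end{definition}

The first two entries of the key encode the firing rule, so
\begin{equation}
 K(z)=k_i(z)\qquad\text{for } i=\iota(x(z)).
 \label{eq:greedy}
\end{equation}
The third entry has no influence on which state fires. Its purpose is the strict inequality in part~\ref{item:strict} below.

\begin{lemma}
\label{lem:keys}
The keys and the potential have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
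 \item\label{item:periodic} $K(z+p)=K(z)$ for every $z\in\Z^n$.
 \item\label{item:minimum} $K$ attains a minimum on $\Z^n$.
 \item\label{item:strict} If $w\le z$, $w\ne z$, and $w_i=z_i$, then $k_i(w)<k_i(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:deficit}, $K(z)$ depends only on $d(z)$. Since $d(z+p)=d(z)$, this proves~\ref{item:periodic}.

If $K(z)\le K(0)$, then the coordinates of $x(z)$ are at most $\max_i h_i$ and have sum $|h|$. This confines $x(z)$ to a bounded set. By \eqref{eq:deficit} and injectivity on $Z$, it also confines $d(z)$ to a bounded set. As $Td(z)$ is integral, $K$ takes only finitely many values that are at most $K(0)$. This proves~\ref{item:minimum}.

Under the hypotheses of~\ref{item:strict},
\[
 x_i(z)-x_i(w)=\sum_{j\ne i}(z_j-w_j)P_{ji}\ge0
 \quad\text{and}\quad
 d_i(z)-d_i(w)=\bigl(|z|-|w|\bigr)\pi_i>0.
\]
Hence $k_i(w)<k_i(z)$.
\end{proof}

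The next lemma is the main step. For the two conjectures we need only the case $S=\Z^n$.

\begin{lemma}
\label{lem:funnel}
Let $S\subseteq\Z^n$ satisfy $G(S)\subseteq S$, and let $z\in S$ minimize $K$ on $S$. If $w\in S$ and $w\le z$, then $G^{|z|-|w|}(w)=z$.
\end{lemma}

\begin{proof}
We use induction on $|z|-|w|$. If this number is zero, then $w=z$. Otherwise, let $i=\iota(x(w))$. If $w_i=z_i$, then \eqref{eq:greedy} and Lemma~\ref{lem:keys}\ref{item:strict} give
\[
 K(w)=k_i(w)<k_i(z)\le K(z),
\]
contrary to the choice of $z$. Therefore $w_i<z_i$, so $G(w)=w+e_i\le z$, and the induction hypothesis applies to $G(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $z$ minimize $K$ on $\Z^n$. By Lemma~\ref{lem:keys}\ref{item:periodic}, every $z+mp$ with $m\in\Z$ is also a minimizer, so we may assume that $z\ge0$. Applying Lemma~\ref{lem:funnel} to $0\le z$ and to $z\le z+p$ gives
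\[
 G^{|z|}(0)=z\qquad\text{and}\qquad G^T(z)=z+p.
\]
Thus the orbit of $h$ reaches $b=x(z)$, and $b$ returns to itself after $T$ steps with firing vector $p$. If $b$ returns after $N\ge1$ steps with firing vector $v$, then $vH=0$ and $|v|=N$. Hence $N\pi=v$ is integral, and $N\ge T$. So the cycle entered by $h$ has least period $T$. As $h$ was arbitrary, this accounts for every cycle.
\end{proof}

The following example shows that the third entry of the key cannot be omitted.

\begin{example}
\label{ex:deficit}
Let $P$ have rows $(\frac12,\frac12,0)$, $(0,0,1)$, $(\frac12,\frac12,0)$, so that $\pi$ is uniform, and take $h=(0,-\frac12,\frac12)$. Each $x(z)$ is a nonzero vector in $Z\cap\frac12\Z^3$, so its maximum is at least $\frac12$. Now $K(0)=(\frac12,-3,0)$ and $K(e_1)=(\frac12,-3,\frac13)$. Hence $0$ and $e_1$ both minimize the pair formed by the first two entries of $K$. The vector $x(0)=h$ lies on the cycle
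\[
 (0,-\tfrac12,\tfrac12)\mapsto(\tfrac12,0,-\tfrac12)\mapsto(0,\tfrac12,-\tfrac12)\mapsto(0,-\tfrac12,\tfrac12).
\]
However, $x(e_1)=(-\frac12,0,\frac12)$ is not recurrent, because it lies outside this cycle and maps into it.
\end{example}

\section{The Recurrent Set as a Lattice Tile}
\label{sec:tiling}

We keep the assumptions of Section~\ref{sec:period}. The map $y\mapsto yH$ sends $Z$ injectively into itself, so $L$ is a lattice of full rank in $Z$. Its elements are the vectors $wH$ with $w\in\Z^n$ and $|w|=0$.

\begin{theorem}[{\cite[Conjecture~7.5]{LiPropp}, \cite[Theorem~3.8]{HT}}]
\label{thm:tiling}
For every $h\in Z$, the coset $h+L$ contains exactly one recurrent vector, and $F^{mT}(h)$ equals this vector for all large $m$. In particular,
\[
 Z=\bigsqcup_{u\in L}(B+u).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:period}, $F^{mT}(h)$ is recurrent for all large $m$. If $v$ is the firing vector of these $mT$ steps, then $|v-mp|=0$ and $F^{mT}(h)=h+(v-mp)H\in h+L$.

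For uniqueness, suppose that $h$ and $h'=h+wH$ are both recurrent, where $w\in\Z^n$ and $|w|=0$. Define $x$, $G$, and $K$ from $h$. After adding a large multiple of $p$ to a minimizer of $K$, we obtain a minimizer $z$ with $z\ge0$ and $z\ge w$. Lemma~\ref{lem:funnel} gives
\[
 G^{|z|}(0)=z=G^{|z|}(w).
\]
Hence $F^t(h)=F^t(h')$ for all $t\ge|z|$. Taking $t$ to be a common multiple of the two periods gives $h=h'$.
\end{proof}

\section{Hunger Games with Monotone Scores}
\label{sec:scores}

Huang and Tian also consider a more general selection rule \cite[Section~6]{HT}. Fix nondecreasing functions $\varphi_i\colon\R\to\R\cup\{\pm\infty\}$ for $i\in V$. Let $\iota_\varphi(h)$ be the smallest index maximizing $\varphi_i(h_i)$, and put $F_\varphi(h)=h+H_{\iota_\varphi(h)}$. Orbits of $F_\varphi$ can be unbounded, so we minimize the potential over a smaller invariant set. The first assertion below is \cite[Theorem~6.1]{HT}; the second is not stated there.

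\begin{theorem}
\label{thm:scores}
Every cycle of $F_\varphi$ has least period $T$ and firing vector $p$. Two recurrent vectors of $F_\varphi$ whose difference lies in $L$ are equal.
\end{theorem}

\begin{proof}
Let $h$ and $h'=h+wH$ be recurrent, where $w\in\Z^n$ and $|w|=0$; we allow $w=0$. Define $G$ using $\iota_\varphi$, and use the keys
\[
 k_i(z)=\bigl(\varphi_i(x_i(z)),\,-i,\,d_i(z)\bigr).
\]
Then \eqref{eq:greedy} holds with $\iota_\varphi$ in place of $\iota$. Lemma~\ref{lem:keys}\ref{item:periodic} is unchanged, and Lemma~\ref{lem:keys}\ref{item:strict} still holds because $\varphi_i$ is nondecreasing. Therefore Lemma~\ref{lem:funnel} remains valid.

Let $S$ be the set of $z\in\Z^n$ such that $x(z)$ lies on the cycle of $h$ or on that of $h'$. Then $0,w\in S$, $G(S)\subseteq S$, and $S+p=S$. By \eqref{eq:deficit} and injectivity on $Z$, the vector $x(z)$ determines $d(z)$, so $K$ takes finitely many values on $S$. Choose a minimizer $z$ of $K$ on $S$ and add a multiple of $p$ so that $z\ge0$ and $z\ge w$. Lemma~\ref{lem:funnel} gives
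\[
 G^{|z|}(0)=z=G^{|z|}(w)\qquad\text{and}\qquad G^T(z)=z+p.
\]
So the cycle of $h$ contains $x(z)$ and closes after $T$ steps with firing vector $p$. It cannot close after $N$ steps with $1\le N<T$, since $N\pi$ would be integral. Finally, $F_\varphi^t(h)=F_\varphi^t(h')$ for all $t\ge|z|$, and a common multiple of the periods gives $h=h'$.
\end{proof}

\section{Chip-Firing with Fixed Priorities}
\label{sec:priority}

Let $D$ be a strongly connected directed multigraph on $V$, with $n\ge2$ and loops allowed. Let $A$ be its adjacency matrix, let $\delta_i$ be the outdegree of $i$, and put $\Delta=A-\operatorname{diag}(\delta_1,\ldots,\delta_n)$. Write $\rho$ for the positive integer vector with coprime entries that satisfies $\rho\Delta=0$. A vertex $i$ is \emph{legal} at a configuration $c\in\Z_{\ge0}^n$ if $c_i\ge\delta_i$. The fixed-priority map $\Phi$ adds $e_i\Delta$ to $c$, where $i$ is the smallest legal vertex, and fixes $c$ if no vertex is legal. A cycle of $\Phi$ is \emph{active} if each of its configurations has a legal vertex. Two configurations are \emph{linearly equivalent} if their difference lies in $\Z^n\Delta$.

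The first assertion below is \cite[Theorem~4.1]{HT}, where it receives a separate proof based on a removal lemma of Bj\"orner and Lov\'asz \cite{BL}. It is in fact a special case of the theorem on monotone scores.

\begin{corollary}
\label{cor:priority}
Every active cycle of $\Phi$ has least period $|\rho|$ and firing vector $\rho$. Each linear equivalence class contains at most one active cycle.
\end{corollary}

\begin{proof}
Put $C=\max_i\delta_i$ and $P=I+\Delta/C$. This is an irreducible rational stochastic matrix with $p=\rho$ and $T=|\rho|$. Let $\varphi_i(r)=1$ if $Cr\ge\delta_i$, and let $\varphi_i(r)=0$ otherwise. Whenever $c$ has a legal vertex, $\iota_\varphi(c/C)$ is the smallest one, and $F_\varphi(c/C)=\Phi(c)/C$. Division by $C$ therefore turns active cycles into cycles of $F_\varphi$, and Theorem~\ref{thm:scores} gives the first assertion.

Now let $c$ and $c'=c+w\Delta$ lie on active cycles, with $w\in\Z^n$. Adding a multiple of $\rho$ to $w$, we may assume that $|w|\ge0$. The configuration $c''=\Phi^{|w|}(c)$ has the form $c+v\Delta$ with $|v|=|w|$, so $(c'-c'')/C=(w-v)H\in L$. By Theorem~\ref{thm:scores}, $c'=c''$, and the two cycles coincide.
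\end{proof}

\subsection*{Attribution and the use of AI}
The period and tiling theorems were first proved by Huang and Tian. The contribution of this note is the shorter proof, together with the uniqueness statements in Theorem~\ref{thm:scores} and Corollary~\ref{cor:priority}. The note was written by an AI model.

\end{document}
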